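\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ki}{K_\infty}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Kl}{\textup{Kl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
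\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\EE}{\mathbb{E}}

\begin{document}
\title[Ramanujan graphs and twisted Kloosterman sums]{Ramanujan graphs and twisted sums of Kloosterman sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sardari and Zargar deduced from a twisted Linnik--Selberg conjecture over $\FF_q(t)$ that Morgenstern's quaternary form satisfies optimal strong approximation to irreducible moduli $g$, and hence that $\left(\frac43+\eps\right)\log_q|X^{q,g}|+O_\eps(1)$ bounds the diameter of the Morgenstern graph $X^{q,g}$. We give a short, self-contained proof of this implication, which also covers reducible $g$. It needs no stationary phase theorem, no Weil bound and no singular series.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

A connected $k$-regular graph $G$ is called Ramanujan if all its adjacency eigenvalues other than $\pm k$ have absolute value at most $2\sqrt{k-1}$. The first infinite families are due to Lubotzky--Phillips--Sarnak \cite{LPS} and Margulis \cite{Mar}. The eigenvalue condition bounds the diameter by $2\log_{k-1}|G|+O(1)$ \cite{LPS}, but for the arithmetic examples the constant $2$ is expected to be too large.

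We are concerned with Morgenstern's examples \cite{Mor}. Fix an odd prime power $q$, on which all implied constants may depend, and a non-square $\nu\in\FF_q$. Put $\cO=\FF_q[t]$ and identify $\cO^4$ with the quaternion order
\[
\cS=\cO+\cO\bi+\cO\bj+\cO\bi\bj,\qquad \bi^2=\nu,\quad \bj^2=t-1,\quad \bi\bj=-\bj\bi .
\]
Its norm is the Morgenstern form
\[
F(x)=x_1^2-\nu x_2^2-(t-1)(x_3^2-\nu x_4^2).
\]
The $q+1$ elements $1+w\bj$ with $w\in\FF_q[\bi]$ and $F(w)=-1$ have norm $t$ and are permuted by conjugation. We call them the \emph{generators}. For $g$ prime to $t(t-1)$, the graph $X^{q,g}$ is the Cayley graph of the group they generate in $(\cS/g\cS)^\times/(\cO/g)^\times\cong\PGL_2(\cO/g)$. Paths in it are governed by the system
\begin{equation}\label{system}
F(x)=f,\qquad x\equiv\lambda \bmod g,\qquad x\in\cS .
\end{equation}
Sardari and Zargar \cite[Theorem 1.5]{SZ} reduced the solubility of \eqref{system} for irreducible $g$ and $\deg f\geq(4+\eps)\deg g+O_\eps(1)$ to a conjecture on Kloosterman sums. This conditionally replaces $2$ by $\frac43$ in the diameter bound. By a separate elementary argument, which we do not revisit, they showed that $\frac43$ cannot be lowered.

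To state the hypothesis, let $\Ki=\FF_q(\!(1/t)\!)$, with $|y|=q^{\deg y}$ and with the Haar measure giving $\{|y|<1\}$ mass $1$. Write $\hT=q^T$. Let $\res y$ be the coefficient of $t^{-1}$ in $y$, and put $\psi(y)=e_q(\res y)$, where $e_q$ is the standard additive character of $\FF_q$. If $y\in\FF_q(t)$ has denominator prime to the polynomial $s$, put $\psi_s(y)=\psi((y\bmod s)/s)$. A bar denotes an inverse to the relevant modulus.

\begin{definition}
The finite and infinite Kloosterman sums are
\[
\Kl_s(n_1,n_2)=\sum_{a\in(\cO/s)^\times}\psi_s(n_1a+n_2\bar a),\qquad
\Kl_\infty(z)=\int_{|y|^2=|z|}\psi\Big(y+\frac zy\Big)\,dy,
\]
the latter being zero when $\deg z$ is odd. Define a bounded weight on $\Ki^\times$ by
\[
W(z)=\begin{cases}1&\text{if }|z|<q^{-2},\\ |z|^{-1/2}\,\Kl_\infty(z)&\text{if }|z|\geq q^{-2}.\end{cases}
\]
\end{definition}

\begin{conjecture}[Twisted Linnik--Selberg, weak form]\label{tls}
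Let $h,\alpha\in\cO$ with $h\neq0$, let $n_1,n_2\in h^{-2}\cO$ be nonzero, and let $T\geq0$. Then for every $\eps>0$,
\[
\sum_{\substack{s\textup{ monic},\ |s|=\hT\\ (s,h)=1}}\psi_{h^2}(\alpha\bar s)\,\Kl_s(n_1,n_2)\,W\Big(\frac{n_1n_2}{s^2}\Big)\ll_\eps|h^5n_1n_2|^{\eps}\,\hT^{1+\eps}.
\]
\end{conjecture}

This is implied by \cite[Conjecture 1.4]{SZ}. That conjecture asserts the smaller bound $|hn_1n_2|^\eps\hT^{1+\eps}$ for all $h\neq0$ and all nonzero $n_1,n_2\in\cO[h^{-1}]$, both with $1$ and with $\Kl_\infty$ in place of $W$. The factor $|z|^{-1/2}$ in $W$ is at most $q$ and is constant along the sum.

\begin{theorem}\label{main}
Assume Conjecture~\ref{tls}, and let $\eps>0$.
\begin{enumerate}[(i)]
\item There is a constant $C_\eps\geq0$ with the following property. If $f,g\in\cO$ are nonzero and coprime, $F(\lambda)\equiv f\bmod g$, and
\[
\deg f-\ord_{t-1}f\geq(4+\eps)\deg g+C_\eps,
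\]
then \eqref{system} has a solution.
\item For every $g$ prime to $t(t-1)$,
\[
\operatorname{diam}X^{q,g}\leq\Big(\frac43+\eps\Big)\log_q|X^{q,g}|+O_\eps(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The term $\ord_{t-1}f$ is absent from \cite[Conjecture 1.2]{SZ}, but it is necessary. Since $t-1\mid F(x)$ forces $x\in\bj\cS$, the equation $F(x)=(t-1)^k$ has just $q+1$ solutions for every $k$. Yet $|g|^3-|g|$ classes modulo an irreducible $g\nmid t-1$ satisfy all local conditions. The version of the conjecture in \cite{SZq} accordingly takes $\ord_{t-1}f$ bounded.

The hypothesis in \cite{SZ} also needs normalising. For $T=0$ its first sum has absolute value $1$, while $|hn_1n_2|$ can be arbitrarily small when $n_1,n_2\in\cO[h^{-1}]$. Read to the letter, the implication in \cite{SZ} is therefore vacuously true. We make no use of this: Conjecture~\ref{tls} is stated so as to remove the defect.
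\end{remark}

The method has the following origins. Sardari \cite{Sar} applied Heath-Brown's circle method \cite{HB} to optimal strong approximation, using denominators only up to $|f|^{1/2}/|g|$. Browning, Kumaraswamy and Steiner \cite{BKS} discovered that a twisted Linnik conjecture handles sums of four squares. The proof in \cite{SZ} carries this over to $\FF_q[t]$, and takes from \cite{SZq} a stationary phase theorem, exponential sum bounds and an analysis of the main term. We keep their dissection and their use of Poisson summation, and shorten the rest in three ways.

First, we never evaluate the main term. The zero frequency does not depend on $\lambda$, so it cancels when two residue classes are compared, and the pigeonhole principle supplies one class with many solutions. Such comparisons are familiar from work on divisor functions in progressions; see for example \cite{FI}.

Second, we neither evaluate nor seek cancellation in the part of the exponential sum at the primes dividing $(t-1)g$. As a function of the remaining part of the denominator, each of its terms is already a twist allowed by the conjecture. This removes the Weil bound, the division into cases, and the irreducibility of $g$. In exchange we apply the conjecture, which is posed for all $h$, to multiples $h$ of $g$, whereas \cite{SZ} applies it with $h=g$.

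Third, we integrate over the ball $|F(x)|\leq|f|$. This is an additive group, stable under multiplication by quaternions of absolute value $1$. One elementary lemma on Gauss sums then serves at the finite and infinite places alike, and $\Kl_\infty$ never has to be estimated.

No result of \cite{SZ} or \cite{SZq} is used below.

\section{Recollections on quaternions and the circle method}\label{setup}

This section contains the two classical lemmas that we need, followed by an exact formula for the number of solutions of \eqref{system}.

\subsection{Notation}
We write $\EE$ for an average over a finite set. The number $\omega(g)$ of monic prime factors of $g$ satisfies the divisor bound $C^{\omega(g)}\ll_{C,\eps}|g|^\eps$. Put $\langle x,y\rangle=F(x+y)-F(x)-F(y)$. The lattice dual to $\cS$ is
\[
\cS^\vee=\{c:\langle c,\cS\rangle\subset\cO\}=\cO^2\oplus(t-1)^{-1}\cO^2 .
\]
Because $\nu$ is not a square, leading terms cannot cancel in $F$. Hence on $\Ki^4$,
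\begin{equation}\label{norm}
\|x\|:=|F(x)|^{1/2}=\max\big(|x_1|,|x_2|,q^{1/2}|x_3|,q^{1/2}|x_4|\big).
\end{equation}
In particular $|\langle x,y\rangle|\leq\|x\|\|y\|$, and a ball of radius $\rho$ has volume $\asymp\rho^4$. Left or right multiplication by a quaternion $x$ scales $F$ by $F(x)$ and has determinant $F(x)^2$.

\subsection{Quaternions and Gauss sums}
Part (c) of the next lemma adapts the lattice proof of the four squares theorem.

\begin{lemma}\label{quat}
Let $m\in\cO$ be nonzero.
\begin{enumerate}[(a)]
\item In each of the rings $\FF_q$, $\cO/m$ and $\FF_q[\![1/t]\!]$, every unit has the form $u^2-\nu v^2=F(u+v\bi)$.
\item If $t-1\nmid m$, there is an isomorphism $\cS/m\cS\cong M_2(\cO/m)$ taking $F$ to $\det$.
\item If $t-1\nmid m$, then $F(x)=m$ has at least $|m|$ solutions $x\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nondegenerate binary form over a finite field represents every nonzero element. Now apply Hensel's lemma and the Chinese remainder theorem.

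(b) Solve $u^2-\nu v^2\equiv t-1\bmod m$, and send $\bi$ to $\left(\begin{smallmatrix}0&\nu\\1&0\end{smallmatrix}\right)$ and $\bj$ to $\left(\begin{smallmatrix}u&-\nu v\\v&-u\end{smallmatrix}\right)$. This homomorphism takes $F$ to $\det$. It is injective because $\langle\,,\rangle$ is a perfect pairing modulo $m$, and so it is bijective.

(c) For $b\in\cO/m$, let $J_b\subset\cS$ be the left ideal of elements whose matrix annihilates $(1,b)^{T}$. These $|m|$ ideals are distinct, each has index $|m|^2$, and $m\mid F(x)$ for $x\in J_b$. By \eqref{norm}, the group $\{x\in\cS:|F(x)|\leq|m|\}$ has $q^2|m|^2$ elements, so it contains a nonzero $x\in J_b$. Then $F(x)\in\FF_q^\times m$, and by (a) we may arrange $F(x)=m$. The ideal $\cS x\subset J_b$ also has index $|m|^2$, so $\cS x=J_b$. Thus different $b$ give different $x$.
\end{proof}

\begin{lemma}\label{gauss}
Let $A$ be a quadratic form on a finite $\FF_q$-vector space $U$. Let $B(x,y)=A(x+y)-A(x)-A(y)$ have radical $U_0$, and let $\ell$ be a linear form on $U$. Then $\EE_x e_q(A(x)+\ell(x))=0$ unless $B(x_0,\cdot)+\ell=0$ for some $x_0\in U$. Moreover $|\EE_xe_q(A(x))|=[U:U_0]^{-1/2}$.
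\end{lemma}

\begin{proof}
The forms $B(x_0,\cdot)$ are exactly the linear forms vanishing on $U_0$. If $\ell$ is not one of them, the sum over each coset of $U_0$ is zero, since $A$ is constant on that coset. For the second claim, expand the square of the absolute value, write $A(x)-A(y)=\frac12B(x+y,x-y)$, and average over $x+y$.
\end{proof}

\subsection{The counting function $N(\lambda)$}
Fix coprime nonzero $f,g\in\cO$ with $\deg f\geq2\deg g$. Call $\lambda\in\cS$ \emph{admissible} if $F(\lambda)\equiv f\bmod g$. For such $\lambda$, let $N(\lambda)$ be the number of solutions of \eqref{system}. Put
\[
P=|f|^{1/2},\qquad V=\{x\in\Ki^4:\|x\|\leq P\},\qquad Q=\lceil\tfrac12\deg f\rceil-\deg g,
\]
so that $Q\geq0$ and
\begin{equation}\label{Qsize}
P\leq|g|\hQ\leq q^{1/2}P.
\end{equation}
Every solution lies in $V$, so by orthogonality
\[
N(\lambda)=\int_{\Ki/\cO}\ \sum_{x\in V\cap(\lambda+g\cS)}\psi\big(\theta(F(x)-f)\big)\,d\theta .
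\]

Consider the balls $|\theta-a/r|<(|r|\hQ)^{-1}$ around the reduced fractions with $r$ monic and $|r|\leq\hQ$. They partition $\Ki$ (cf.\ \cite[Lemma 4.2]{BV}): they cover it by Dirichlet's approximation theorem, and they are disjoint because distinct centres are at distance at least $|rr'|^{-1}$. Dividing by $g^2$, we can write each $\theta\in\Ki/\cO$ uniquely as
\[
\theta=\frac a{g^2r}+\beta,\qquad a\bmod g^2r,\quad(a,r)=1,\quad|\beta|<(|g^2r|\hQ)^{-1}.
\]
Split the sum over $x$ into classes modulo $M=g^2r$ and apply the Poisson formula
\[
\sum_{x\in x_0+M\cS}\Phi(x)=|M|^{-4}\sum_{c\in\cS^\vee}\psi_M(-\langle c,x_0\rangle)\int_{\Ki^4}\Phi(x)\,\psi\Big(\frac{\langle c,x\rangle}M\Big)dx,
\]
valid for locally constant $\Phi$ of compact support. The result is
\begin{equation}\label{expansion}
N(\lambda)=|g|^{-4}\sum_{\substack{r\text{ monic}\\|r|\leq\hQ}}\ \sum_{c\in\cS^\vee}S_r(c)I_r(c),
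\end{equation}
where
\begin{align}
S_r(c)&=\sum_{\substack{a\bmod g^2r\\(a,r)=1}}\ \EE_{\substack{x\bmod g^2r\\x\equiv\lambda\bmod g}}\psi_{g^2r}\big(a(F(x)-f)-\langle c,x\rangle\big),\label{Sdef}\\
I_r(c)&=\int_{|\beta|<(|g^2r|\hQ)^{-1}}\int_V\psi\Big(\beta(F(x)-f)+\frac{\langle c,x\rangle}{g^2r}\Big)dx\,d\beta.\label{Idef}
\end{align}
Only $S_r(c)$ involves $\lambda$.

\section{The integrals $I_r(c)$}\label{integrals}

Here we show that, for $r$ of a given degree, $I_r(c)$ is a constant multiple of the weight $W$. This takes the place of \cite[Proposition 4.1]{SZ}.

\begin{proposition}\label{propI}
Let $c\neq0$ and $|r|\leq\hQ$, and put $z=fF(c)/(g^4r^2)$. Then $I_r(c)=C\,W(z)$, where $C$ depends on $r$ only through $|r|$ and
\[
C\ll\frac{|f|}{|z|^{1/2}}=\frac{P|g^2r|}{\|c\|}.
\]
Moreover $I_r(c)=0$ unless $\|c\|<q^{-1/2}|g|$.
\end{proposition}

\begin{proof}
For $\eta\in\Ki^4$ we have
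\begin{equation}\label{perp}
\res\langle\eta,x\rangle=0\text{ for all }x\in V\quad\Longleftrightarrow\quad P\|\eta\|<q^{-1}.
\end{equation}
Indeed, if the inequality holds then $|\langle\eta,x\rangle|<q^{-1}$ on $V$. If it fails, take $x=\eta/(tF(\eta))\in V$.

Put $\xi=c/(g^2r)$, so that $z=fF(\xi)$ and $|z|^{1/2}=P\|\xi\|$. With $y=-\beta f$ and $Y=|f|/(|g^2r|\hQ)$,
\[
I_r(c)=\frac1{|f|}\int_{|y|<Y}\psi(y)J(y)\,dy,\qquad J(y)=\int_V\psi\Big(\langle\xi,x\rangle-\frac{yF(x)}f\Big)dx .
\]
Suppose $|y|\geq q^{-1}$. The phase in $J(y)$ has a residue that factors through a finite quotient of $V$, so Lemma~\ref{gauss} applies. By \eqref{perp}, $J(y)=0$ unless $P\|\xi-yx_0/f\|<q^{-1}$ for some $x_0\in V$, and this forces $|z|^{1/2}\leq|y|$. When $|z|^{1/2}\leq|y|$, the point $f\xi/y$ lies in $V$, and translating by it gives
\[
J(y)=\psi(z/y)\,G(y),\qquad G(y)=\int_V\psi\big(-yF(x)/f\big)dx .
\]
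By Lemma~\ref{quat}(a), substitutions $x\mapsto(u+v\bi)x$ preserving $V$ and its measure scale $F$ by any unit of $\FF_q[\![1/t]\!]$. Hence $G(y)$ depends only on $|y|$. By \eqref{perp} the radical is the ball $\|x\|<P/(q|y|)$, so Lemma~\ref{gauss} gives $G(y)\ll|f|^2|y|^{-2}$.

Next consider a sphere $|y|=q^l$ with $q^l>|z|^{1/2}$ and $l\geq0$. The map $y\mapsto y+z/y$ is an isometry of this sphere, because $|1-z/(yy')|=1$ for any two of its points. It therefore preserves the measure, and $\int\psi(y+z/y)\,dy=\int\psi(y)\,dy=0$. So these spheres contribute nothing to $I_r(c)$.

If $|z|<q^{-2}$, only $|y|\leq q^{-1}$ remains, and $I_r(c)\ll|f|^{-1}\vol V\ll|f|$. By \eqref{perp} we have $I_r(c)=I_r(0)$, which depends only on $|r|$. Also $\|c\|<|g^2r|/(qP)\leq q^{-1/2}|g|$ by \eqref{Qsize}.

If $|z|\geq q^{-2}$, then for $|y|<q^{-1}$ we have $J(y)=\int_V\psi(\langle\xi,x\rangle)dx=0$ by \eqref{perp}. Only the sphere $|y|=|z|^{1/2}$ remains. If it is empty or outside the range $|y|<Y$, take $C=0$. Otherwise $I_r(c)=|f|^{-1}G(y)\Kl_\infty(z)$, which has the required form. In this case $|z|^{1/2}\leq Y/q$, so $\|c\|\leq P/(q\hQ)\leq|g|/q$.
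\end{proof}

\section{The sums $S_r(c)$}\label{sums}

We first determine which $a$ contribute to \eqref{Sdef} (cf.\ \cite[Section 3]{SZq}), and then extract a Kloosterman sum.

\begin{lemma}\label{support}
The average in \eqref{Sdef} vanishes unless $a\lambda-c\in g\cS^\vee$. For given $c$, this condition holds for at most one class $a\bmod g$. Furthermore, $S_r(0)$ is the same for all admissible $\lambda$.
\end{lemma}

\begin{proof}
For $y\in\cS$, the shift $x\mapsto x+gry$ multiplies the average by $\psi_g(\langle a\lambda-c,y\rangle)$. This gives the first claim. Pairing the condition with $\lambda$ gives $2af\equiv\langle c,\lambda\rangle\bmod g$, which determines $a\bmod g$.

For $c=0$, only multiples $a$ of $g$ contribute. As $(a,r)=1$, there are none unless $(g,r)=1$. In that case $g^2\mid a(F(x)-f)$, so the summand equals $\psi_r(\bar g^2a(F(x)-f))$. It depends only on $x\bmod r$, which is uniformly distributed whatever $\lambda$ is.
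\end{proof}

\begin{proposition}\label{propS}
Fix $c\in\cS^\vee$ and a monic $r_0$, and put $m=g^2r_0$. There are a number $\gamma$ with $|\gamma|\leq q|r_0|^{-2}$ and a list $\mathcal A$ of at most $|gr_0|$ polynomials such that, for all monic $s$ prime to $(t-1)m$,
\[
S_{r_0s}(c)=\frac{\gamma}{|s|^2}\sum_{\alpha\in\mathcal A}\psi_m(\alpha\bar s)\,\Kl_s\Big(\frac fm,\frac{F(c)}m\Big).
\]
\end{proposition}

\begin{proof}
Restrict \eqref{Sdef} to those $a$ with $a\lambda-c\in g\cS^\vee$. Since $\psi_{ms}(n)=\psi_m(\bar sn)\psi_s(\bar mn)$, the Chinese remainder theorem splits $S_{r_0s}(c)$ into a factor modulo $s$ and a factor modulo $m$.

Modulo $s$, the vector $c$ is integral and $x$ is unrestricted. The shift $x\mapsto x+\bar ac$ turns this factor into
\[
\sum_{a\in(\cO/s)^\times}\psi_s\big(-\bar m(af+\bar aF(c))\big)\EE_{x\bmod s}\psi_s(\bar maF(x))=|s|^{-2}\,\Kl_s\Big(\frac fm,\frac{F(c)}m\Big).
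\]
Here the average is $|s|^{-2}$ because $F$ is equivalent to $x_1x_4-x_2x_3$ modulo $s$, by Lemma~\ref{quat}(b).

The factor modulo $m$ is a sum over at most $|m|/|g|=|gr_0|$ values of $a$, which are prime to $r_0$ and independent of $s$. For each of them write $a\lambda-c=g\eta$ with $\eta\in\cS^\vee$, and put $x=\lambda+gy$. The corresponding term is
\[
\psi_m(\alpha_0\bar s)\EE_{y\bmod r_0}\psi_{r_0}\big(\bar s(aF(y)+\langle\eta,y\rangle)\big),\qquad\alpha_0=a(F(\lambda)-f)-\langle c,\lambda\rangle .
\]
By Lemma~\ref{gauss} it vanishes unless $ay_0+\eta\in r_0\cS^\vee$ for some $y_0\in\cS$. This condition does not involve $s$. If it holds, translation by $y_0$ turns the term into
\[
\psi_m(\alpha\bar s)\,\gamma,\qquad\alpha=\alpha_0-ag^2F(y_0),\qquad\gamma=\EE_{y\bmod r_0}\psi_{r_0}(\bar saF(y)).
\]
By Lemma~\ref{quat}(a), $\gamma$ does not depend on the unit $\bar sa$. The radical $(\cS\cap r_0\cS^\vee)/r_0\cS$ has at most $[\cS^\vee:\cS]=q^2$ elements, so Lemma~\ref{gauss} gives $|\gamma|\leq q|r_0|^{-2}$.
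\end{proof}

\section{Strong approximation and the diameter}\label{conclusion}

We now compare residue classes and deduce Theorem~\ref{main}. Let $d=\deg g$, and put
\[
L=\cO\lambda+g\cS^\vee,\qquad L_k=\{c\in L:\|c\|<q^{k-1/2}\}.
\]
By Proposition~\ref{propI} and Lemma~\ref{support}, only $c\in L_d$ contribute to \eqref{expansion}. The next lemma plays the role of \cite[Lemma 6.4]{SZ}.

\begin{lemma}\label{count}
We have $\sum_{0\neq c\in L_d}\|c\|^{-1}\leq q^{3/2}d$.
\end{lemma}

\begin{proof}
Nonzero vectors of $\cS^\vee$ have norm at least $q^{-1/2}$. Hence $L_0=0$, and $L_d$ injects into $L/g\cS^\vee$, so that $\dim_{\FF_q}L_d\leq d$. Since $L_k+tL_k\subset L_{k+1}$ and $L_k\cap tL_k=tL_{k-1}$, the function $k\mapsto\dim L_k$ is convex. Therefore $\dim L_k\leq k$ for $0\leq k\leq d$, and each set $L_k\setminus L_{k-1}$ contributes at most $q^k\cdot q^{3/2-k}$.
\end{proof}

\begin{proposition}\label{compare}
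Assume Conjecture~\ref{tls}. For admissible $\lambda,\lambda'$ and every $\eps>0$,
\[
N(\lambda)-N(\lambda')\ll_\eps|f|^{1/2+\eps}|g|^{-1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{support}, the terms of \eqref{expansion} with $c=0$ cancel in the difference. It suffices to bound the remaining terms for a single $\lambda$.

Factor $r=r_0s$ into monic polynomials, where every prime factor of $r_0$ divides $(t-1)g$ and $s$ is prime to $(t-1)g$. Fix $r_0$, the degree $T$ of $s$, and a nonzero $c\in L_d$. Put
\[
m=g^2r_0,\qquad h=(t-1)gr_0,\qquad n_1=f/m,\qquad n_2=F(c)/m .
\]
Then $s$ runs over all monic polynomials of degree $T$ prime to $h$. Because $(t-1)m\mid h^2$, the nonzero elements $n_1,n_2$ lie in $h^{-2}\cO$, and $\psi_m(\alpha\bar s)=\psi_{h^2}(\alpha(h^2/m)\bar s)$. The quantity $z$ of Proposition~\ref{propI} is $n_1n_2/s^2$, and $|h^5n_1n_2|\hT\ll|f|^{O(1)}$.

Insert Propositions~\ref{propI} and~\ref{propS}, and apply the conjecture once for each $\alpha\in\mathcal A$. This gives
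\[
\sum_sS_{r_0s}(c)I_{r_0s}(c)\ll_\eps\frac{P|g^2r_0|\hT}{\|c\|}\cdot\frac{|gr_0|}{|r_0|^2\hT^2}\cdot|f|^\eps\hT=\frac{|f|^{1/2+\eps}|g|^3}{\|c\|}.
\]
There are at most $Q+1$ values of $T$. The number of $r_0$ is at most
\[
\sum_{r_0}\big(\hQ/|r_0|\big)^\eps\leq\hQ^\eps\prod_{\varpi\mid(t-1)g}(1-|\varpi|^{-\eps})^{-1}\ll_\eps|f|^\eps,
\]
where $\varpi$ runs over monic primes. Summing over $c$ by Lemma~\ref{count}, multiplying by $|g|^{-4}$ and renaming $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Write $f=(1-t)^kf_0$ with $t-1\nmid f_0$. If $k>0$, then $\bj$ is invertible modulo $g$, and a solution of $F(y)=f_0$, $y\equiv\bj^{-k}\lambda\bmod g$ gives the solution $\bj^ky$ of \eqref{system}. So we may assume $t-1\nmid f$.

By Lemma~\ref{quat}(a), the fibres of $F:\cS/g\cS\to\cO/g$ over the units all have the same size. There are at least $2^{-\omega(g)}|g|$ units, so for any $\delta>0$ there are $O_\delta(|g|^{3+\delta})$ admissible classes. By Lemma~\ref{quat}(c), one of them satisfies $N(\lambda')\gg_\delta|f||g|^{-3-\delta}$. If $N(\lambda)=0$, Proposition~\ref{compare} therefore gives
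\[
|f|^{1/2-\delta}\ll_\delta|g|^{2+\delta}.
\]
For $\delta$ small and $C_\eps$ large in terms of $\eps$, this contradicts $\deg f\geq(4+\eps)\deg g+C_\eps$.
\end{proof}

To pass to graphs we use Morgenstern's factorisation \cite[Section 4]{Mor}, whose proof we include. Note that $\bj\cS$ is a two-sided ideal containing $t-1$.

\begin{lemma}\label{factor}
If $x\in1+\bj\cS$ and $F(x)=t^n$, then $x$ is a product of $n$ generators.
\end{lemma}

\begin{proof}
If $n=0$, then $x\in\FF_q[\bi]$ by \eqref{norm}, so $x=1$. If $n>0$, write $x\equiv y+y'\bj\bmod t$ with $y,y'$ in the field $\FF_q[\bi]$. Then $F(y)+F(y')=0$, so $y'=yw$ for some $w$ with $F(w)=-1$. Thus $x\equiv y(1+w\bj)\bmod t$, and $x'=x(1-w\bj)/t$ lies in $\cS$. We have $x=x'(1+w\bj)$, so $x'\in1+\bj\cS$ and $F(x')=t^{n-1}$. Induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\Gamma\subset\PGL_2(\cO/g)$ consist of the classes of those $\mu\in\cS$ with $F(\mu)\equiv t^e\bmod g$ for some $e\in\{0,1\}$. As $t$ is a unit modulo $g$, every vertex of $X^{q,g}$ lies in $\Gamma$. Let $n$ be the least even integer with $n\geq(4+\eps)(\deg g+1)+C_\eps$.

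Given such a $\mu$, choose $\lambda$ with $\lambda\equiv t^{n/2}\mu\bmod g$ and $\lambda\equiv1\bmod t-1$. Part (i), with the modulus $(t-1)g$, gives $x\equiv\lambda\bmod(t-1)g$ with $F(x)=t^{n+e}$. By Lemma~\ref{factor}, $x$ is a product of $n+e$ generators. Hence the vertex set is all of $\Gamma$, and
\[
\operatorname{diam}X^{q,g}\leq n+1\leq(4+\eps)\deg g+O_\eps(1).
\]
Finally, $\Gamma$ contains the image of $\SL_2(\cO/g)$, so
\[
|X^{q,g}|\geq2^{-\omega(g)}|g|^3\prod_{\varpi\mid g}(1-|\varpi|^{-2})\gg_\eps|g|^{3-\eps}.
\]
Combining these two bounds and renaming $\eps$ proves the theorem.
\end{proof}

\begin{thebibliography}{BKS19}

\bibitem[BKS19]{BKS} T.~D. Browning, V.~Vinay Kumaraswamy and R.~S. Steiner, \emph{Twisted Linnik implies optimal covering exponent for $S^3$}, Int. Math. Res. Not. IMRN (2019), 140--164; arXiv:1609.06097.

\bibitem[BV15]{BV} T.~D. Browning and P.~Vishe, \emph{Rational points on cubic hypersurfaces over $\FF_q(t)$}, Geom. Funct. Anal. \textbf{25} (2015), 671--732.

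\bibitem[FI85]{FI} J.~B. Friedlander and H.~Iwaniec, \emph{Incomplete Kloosterman sums and a divisor problem}, Ann. of Math. (2) \textbf{121} (1985), 319--350.

\bibitem[HB96]{HB} D.~R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481} (1996), 149--206.

\bibitem[LPS88]{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem[Mar88]{Mar} G.~A. Margulis, \emph{Explicit group-theoretic constructions of combinatorial schemes and their applications in the construction of expanders and concentrators}, Problems Inform. Transmission \textbf{24} (1988), 39--46.

\bibitem[Mor94]{Mor} M.~Morgenstern, \emph{Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$}, J. Combin. Theory Ser. B \textbf{62} (1994), 44--62.

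\bibitem[Sar19]{Sar} N.~T. Sardari, \emph{Optimal strong approximation for quadratic forms}, Duke Math. J. \textbf{168} (2019), 1887--1927.

\bibitem[SZ19]{SZq} N.~T. Sardari and M.~Zargar, \emph{Optimal strong approximation for quadrics over $\FF_q[t]$}, arXiv:1907.07839 (revised version).

\bibitem[SZ20]{SZ} N.~T. Sardari and M.~Zargar, \emph{Ramanujan graphs and exponential sums over function fields}, J. Number Theory \textbf{217} (2020), 44--77. Statements and numbering are cited from arXiv:1909.07365.

\end{thebibliography}
\end{document}
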